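\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HilbScheme}[2]{\mathbf{Hilb}_{#1}^{#2}}
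\newcommand{\Hilb}{\HilbScheme{p(t)}{n}}

\title[Smooth Borel-fixed points and rational components]{Smooth Borel-fixed points and rational components of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertone, Cioffi and Roggero proved that a component of a Hilbert scheme is rational if it is smooth at one distinguished Borel-fixed point, its double-generic initial ideal. We prove that, in characteristic zero, a component is rational as soon as it contains \emph{any} Borel-fixed point at which the Hilbert scheme is smooth. It is even enough that it contains a smooth point given by the fan of a Borel-fixed ideal. Moreover, once the isolated points of the general member are removed, the $x_0,x_1$-saturation of that ideal is the degrevlex double-generic initial ideal, and it has an affine space as a neighbourhood in its component. These results hold for strongly stable ideals over every infinite field. They fail for quasi-stable ideals: we find a smooth quasi-stable point on a component that is not stably rational. We also disprove a conjecture of the same authors on minimal Hilbert functions.
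\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an infinite field and $\Hilb$ the Hilbert scheme of the subschemes of $\PP^n_K$ with Hilbert polynomial $p(t)$. Its irreducible components need not be rational. This is classical for curves of large genus, and G.~Farkas, R.~Pandharipande and A.~Sammartano \cite{FPS} showed that it happens even for finite schemes. On the other hand, every component contains a Borel-fixed point, and there are only finitely many such points. It is therefore natural to look for criteria of rationality that can be checked at them.

P.~Lella and M.~Roggero proved that a component is rational if it is smooth at a segment ideal \cite[Theorem C]{LR}. Then C.~Bertone, F.~Cioffi and M.~Roggero attached to a component $Y$ and a term order the \emph{double-generic initial ideal} $\mathbf G_Y$, and proved that $Y$ is rational if it is smooth at $\mathbf G_Y$ \cite[Theorem 6.10]{BCR}. In both results a one-parameter subgroup contracts an open subset of $Y$ to the given point. An arbitrary Borel-fixed point does not have this property, even when it is smooth (Example \ref{ex:plane}). Furthermore, as Y.~Kambe and P.~Lella point out in \cite{KL}, it may be impossible to recognize $\mathbf G_Y$ without knowing which Borel-fixed points lie on $Y$.

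The purpose of this paper is to remove the double-genericity hypothesis at the smooth points of the Hilbert scheme. Our main result (Theorem \ref{th:main}) implies the following statement.
\begin{quote}
\emph{If a strongly stable ideal defines a smooth point of $\Hilb$, then the irreducible component through this point is rational.}
\end{quote}
In characteristic zero, the strongly stable ideals are exactly the Borel-fixed ones. In fact, we only need smoothness at the \emph{fan} of the ideal, a union of linear spaces introduced by R.~Hartshorne \cite{Ha}. This weaker hypothesis can hold on a component all of whose Borel-fixed points are singular on the Hilbert scheme (Example \ref{ex:cubic}).

In Section \ref{sec:fans}, we use fans to prove that, at a smooth quasi-stable point, every weight of the tangent space has exactly one negative entry (Proposition \ref{prop:weights}). The idea of sorting weights by their signs is due to R.~Ramkumar and A.~Sammartano \cite{RS}, who characterized in this way the smooth monomial points of the Hilbert scheme of points in $\Af^3$ (see also \cite{JRS}).

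In Section \ref{sec:cones}, we treat ideals whose quotient has depth at least two. Here the fan is a cone, and a comparison of two of its hyperplane sections carries smoothness from the fan to the Borel-fixed point of its component. This point then turns out to be the degrevlex double-generic initial ideal (Theorem \ref{th:cone}).

In Section \ref{sec:main}, we split off the isolated points of the fan and prove the main result. It describes the component, up to birational equivalence, as the product of a symmetric power of $\PP^n_K$ and a component that satisfies the hypothesis of \cite[Theorem 6.10]{BCR}.

Finally, in Section \ref{sec:appl}, we give an application to arithmetically Cohen-Macaulay schemes and examine the hypotheses. Strong stability cannot be weakened to quasi-stability (Theorem \ref{th:noether}). As for smoothness, \cite[Theorem 6.10]{BCR} requires it only on the component $Y$, whereas we require it on the Hilbert scheme. We do not know whether a component that is merely smooth in itself at an arbitrary Borel-fixed point is rational. We prove that it is when the depth is at least two and the component contains the fan (Corollary \ref{cor:stable}), and that the analogous statement for $\GL$-stable subsets is false (Example \ref{ex:elliptic}). A similar example disproves \cite[Conjecture 6.9]{BCR} (Example \ref{ex:conj}).

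\section{Generalities}\label{sec:gen}

Let $n\geq 2$, $S:=K[x_0,\dots,x_n]$ and $R:=K[x_1,\dots,x_n]$, with $x_0\prec\dots\prec x_n$. We denote by $\tau_i$ the exponent of $x_i$ in a term $\tau$, and by $B_J$ the minimal monomial basis of a monomial ideal $J$. A monomial ideal $J\subseteq R$ is
\begin{itemize}
\item \emph{strongly stable} if $x_a\tau/x_b\in J$ whenever $\tau\in J$, $a>b$ and $x_b\mid\tau$;
\item \emph{quasi-stable} if, whenever $\tau\in J$ and $a>b$, there is $e\geq0$ such that $x_a^e\tau/x_b^{\tau_b}\in J$.
\end{itemize}
The first property implies the second. The saturated strongly stable ideals of $S$ are the ideals $JS$ with $J\subseteq R$ strongly stable. We write $[J]$ for the point of the Hilbert scheme defined by $JS$.

Irreducible components carry the reduced structure, and \emph{rational} means rational over $K$. As in \cite{BCR}, a \emph{$\GL$-stable subset} of $\Hilb$ is a closed irreducible subset $Y$ that is invariant under $\GL:=\GL_K(n+1)$. Given a term order, its double-generic initial ideal $\mathbf G_Y$ is the saturation of the initial ideal of a general point of $Y$ \cite[Sections 3 and 4]{BCR}.

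The torus $T:=\Gm^n$ rescales $x_1,\dots,x_n$ and fixes $[J]$. Since $x_0$ is a non-zerodivisor on $S/JS$, restriction to the chart $x_0=1$ embeds the tangent space $T_{[J]}\Hilb$ in $\Hom_R(J,R/J)$. A non-zero tangent vector $\varphi$ has \emph{weight} $w\in\mathbb Z^n$ if $\varphi(\tau)$ is a scalar multiple of $\tau x^w$ for every term $\tau\in J$. In this case there is $\tau\in J$ such that $\tau x^w$ is a term outside $J$. In particular, $w$ has at least one negative entry.

The following fact is well known (see \cite{BB,FR}).

\begin{lemma}\label{lem:graded}
Let $Z$ be an affine variety with an action of $\Gm$, and $z$ a smooth fixed $K$-point whose tangent weights are all positive. Then any homogeneous functions that vanish at $z$ and give a basis of the cotangent space are coordinates of an isomorphism of $Z$ with an affine space.
\end{lemma}

\begin{proof}
The domain $\OO(Z)$ embeds in its completion at $z$. Hence, up to a change of sign, it is positively graded, with $K$ in degree zero. By the graded Nakayama lemma the given functions generate it, and their number is $\dim Z$.
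\end{proof}

Assume now that $J\neq R$ is strongly stable and generated in $R':=K[x_2,\dots,x_n]$; equivalently, $S/JS$ has depth at least two. Let $U_J$ be the marked scheme of $JS$ \cite[Section 2]{LR2}. It is an affine scheme of finite type. Its points with values in a $K$-algebra $A$ are the homogeneous ideals $I\subset A\otimes S$ such that the terms $\sigma$ of $R'$ outside $J$ form a basis of $(A\otimes S)/I$ over $A[x_0,x_1]$. Such an ideal is generated by unique polynomials
\begin{equation}\label{eq:marked}
f_\tau=\tau-\sum_{\sigma}c_{\tau\sigma}\,\sigma,\qquad \tau\in B_J,\quad c_{\tau\sigma}\in A[x_0,x_1]_{\deg\tau-\deg\sigma},
\end{equation}
and the coefficients of the binary forms $c_{\tau\sigma}$ generate $\OO(U_J)$.

The natural map $U_J\to\Hilb$ is an open immersion. Indeed, let $I$ be a geometric point of $U_J$ and $X$ the scheme it defines. The quotient by $I$ has depth at least two, so $I$ is saturated and $H^1(\mathcal I_X(d))=0$ for all $d$. The first property shows that the map is injective on geometric points. By the second, the homogeneous ideal of an infinitesimal deformation of $X$ is a flat deformation of $I$, so the map is \'etale (this is the Comparison Theorem of \cite{PS}). In particular, the tangent space at a $K$-point $I$ of $U_J$ is $\Hom_S(I,S/I)_0$.

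\section{Fans and tangent weights}\label{sec:fans}

Fix distinct elements $u_0,u_1,\dots$ of $K$ and parameters $\mathbf t=(t_1,\dots,t_n)$. For a term $\tau$ of $R$ set
\[
D_{\mathbf t}(\tau):=\prod_{i=1}^n\ \prod_{0\leq j<\tau_i}(x_i-u_jt_ix_0).
\]
These polynomials form a basis of $S[\mathbf t]$ over $K[x_0,\mathbf t]$, and
\[
x_iD_{\mathbf t}(\tau)=D_{\mathbf t}(x_i\tau)+u_{\tau_i}t_ix_0D_{\mathbf t}(\tau).
\]
So, for a monomial ideal $J\subseteq R$, the $D_{\mathbf t}(\tau)$ with $\tau\in J$ span an ideal $D_{\mathbf t}(J)$. It is generated by those with $\tau\in B_J$, and its quotient is free over $K[x_0,\mathbf t]$ on those with $\tau\notin J$. We obtain a morphism
\[
\delta_J\colon\Af^n\longrightarrow\Hilb,\qquad \delta_J(0)=[J],
\]
which is $T$-equivariant when $t_i$ has the same weight as $x_i$.

\begin{definition}[cf.~\cite{Ha}]
The \emph{fan} of $J$ is the scheme $X_J:=\delta_J(1,\dots,1)$.
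\end{definition}

\begin{remark}\label{rem:fan}
The point $[J]$ lies in the closure of the $T$-orbit of $X_J$. Hence, if $[J]$ is a smooth point of $\Hilb$, then $X_J$ is a smooth point too, and it lies on the same component.
\end{remark}

Denote by $d(\tau)\in R$ and $\mathfrak d\subseteq R$ the polynomial and the ideal obtained from $D_{\mathbf t}(\tau)$ and $D_{\mathbf t}(J)$ by setting $x_0=t_1=\dots=t_n=1$. To a term $\sigma$ of $R$ we attach the point $P_\sigma:=(u_{\sigma_1},\dots,u_{\sigma_n})$ of the chart $x_0=1$. Then
\begin{equation}\label{eq:eval}
d(\tau)(P_\sigma)\neq0\iff\tau\mid\sigma.
\end{equation}
Thus $P_\sigma$ lies on $X_J$ if and only if $\sigma\notin J$.

\begin{lemma}\label{lem:key}
Let $J$ be quasi-stable and $0\neq\varphi\in\Hom_R(\mathfrak d,R/\mathfrak d)$. For $\tau\in J$ write $\varphi(d(\tau))=\sum_{\sigma\notin J}b_{\tau\sigma}d(\sigma)$, with $b_{\tau\sigma}\in K$. Then there are $\tau$ and $\sigma$ such that $b_{\tau\sigma}\neq0$ and $\tau_i>\sigma_i$ for at most one index $i$.
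\end{lemma}

\begin{proof}
Among the pairs with $b_{\tau\sigma}\neq0$, choose one in which $\sigma$ has minimal degree. For $f\in\mathfrak d$ set $v(f):=\varphi(f)(P_\sigma)$. Then $v(gf)=g(P_\sigma)v(f)$ for all $g\in R$. By \eqref{eq:eval} and the minimality of $\sigma$,
\[
v(d(\tau))=b_{\tau\sigma}\,d(\sigma)(P_\sigma)\neq0.
\]
Suppose that $\tau_a>\sigma_a$ and $\tau_b>\sigma_b$ with $a>b$. Take $e$ such that $\tau':=x_a^e\tau/x_b^{\tau_b}$ belongs to $J$. Factoring $d(x_a^e\tau)$ in two ways, we get
\[
d(\tau)\prod_{\tau_a\leq j<\tau_a+e}(x_a-u_j)\ =\ d(\tau')\prod_{0\leq j<\tau_b}(x_b-u_j).
\]
The product over $j$ on the left does not vanish at $P_\sigma$, because $\sigma_a<\tau_a$. The one on the right vanishes at $P_\sigma$, because $\sigma_b<\tau_b$. Applying $v$ gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $J$ be quasi-stable. Suppose that $\delta_J$ factors into $T$-equivariant morphisms
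\[
\Af^n\xrightarrow{\ f\ }Z\xrightarrow{\ \pi\ }\Hilb,
\]
where $Z$ is a variety that is smooth at $z:=f(0)$. Then every weight of $d\pi(T_zZ)$ has exactly one negative entry. In particular, this holds for all the weights of $T_{[J]}\Hilb$ if $[J]$ is a smooth point of $\Hilb$.
\end{proposition}

\begin{proof}
The origin lies in the closure of every $T$-orbit in $\Af^n$, so $f$ takes values in the smooth locus of $Z$. The pull-back of the tangent bundle is therefore a $\mathbb Z^n$-graded projective $K[\mathbf t]$-module, with fibre $T_zZ$ at the origin.

Let $\xi\in T_zZ$ be a vector of weight $w$ with $d\pi(\xi)\neq0$, and lift it to a homogeneous element of this module. Through $\pi$ we obtain a first-order deformation of the family $D_{\mathbf t}(J)$. On the chart $x_0=1$, it is given by a non-zero homomorphism $\Phi\colon D_{\mathbf t}(J)\to R[\mathbf t]/D_{\mathbf t}(J)$ that is homogeneous of degree $w$. Thus
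\[
\Phi(D_{\mathbf t}(\tau))=\sum_{\sigma\notin J}b_{\tau\sigma}\Big(\prod_i t_i^{\tau_i+w_i-\sigma_i}\Big)D_{\mathbf t}(\sigma),\qquad b_{\tau\sigma}\in K,
\]
and $b_{\tau\sigma}\neq0$ implies $w_i\geq\sigma_i-\tau_i$ for all $i$. Setting $\mathbf t=(1,\dots,1)$ gives a non-zero homomorphism with the same coefficients $b_{\tau\sigma}$. By Lemma \ref{lem:key}, $w$ has at most one negative entry, hence exactly one. For the last statement, take as $Z$ the component through $[J]$.
\end{proof}

\section{Smooth cones and the double-generic initial ideal}\label{sec:cones}

In this section, $J\neq R$ is a strongly stable ideal generated in $R'=K[x_2,\dots,x_n]$, and $\prec$ is the degrevlex term order. Thus, for two terms of $S$ of the same degree, $\rho\prec\tau$ if and only if the first non-zero entry of $(\rho_0-\tau_0,\dots,\rho_n-\tau_n)$ is positive. Note that $\delta_J$ takes values in $U_J$, because the set of the terms outside $J$ is closed under division.

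\begin{proposition}\label{prop:revlex}
In the situation of Proposition \ref{prop:weights}, assume moreover that $Z$ is affine, $\pi(Z)\subseteq U_J$ and $d\pi$ is injective on $T_zZ$. Then:
\begin{enumerate}[(i)]
\item $Z$ is an affine space, whose coordinates can be chosen among the coefficients of the polynomials \eqref{eq:marked}; in particular, $\pi$ is a closed immersion in $U_J$;
\item every ideal in $\pi(Z)$ has initial ideal $JS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be a weight of $T_zZ$ and set $w_0:=-(w_1+\dots+w_n)$. Since $T_zZ$ embeds in $\Hom_S(JS,S/JS)_0$, we have $w_0\geq0$. We claim that the first non-zero entry $w_i$ of $\overline w:=(w_0,\dots,w_n)$ is positive. Otherwise $i\geq1$ and, by Proposition \ref{prop:weights}, $w_i$ is the only negative entry. Then $x^w$ is a product of fractions $x_a/x_i$ with $a>i$. By strong stability, $\tau x^w$ belongs to $J$ whenever $\tau\in J$ and $\tau x^w$ is a term. This is impossible for a weight.

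By the claim, there are integers $\lambda_0\gg\dots\gg\lambda_n>0$ such that $\sum_{i=0}^n\lambda_iw_i>0$ for all the weights of $T_zZ$. This sum is a linear function of $w$, so it defines a one-parameter subgroup of $T$ to which Lemma \ref{lem:graded} applies. The coefficients of the polynomials \eqref{eq:marked} are homogeneous and vanish at $z$. They span the cotangent space, as $d\pi$ is injective. This proves (i).

For (ii), let $\rho\neq\tau$ be a term of $S$ whose coefficient in $f_\tau$ is not identically zero on $Z$. This coefficient is a homogeneous polynomial in the coordinates, without constant term. So the exponent vector of $\rho/\tau$ is a non-empty sum of vectors $\overline w$, and $\rho\prec\tau$ by the claim. Hence the initial ideal contains $JS$, and it has the same Hilbert function.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $Y$ be a $\GL$-stable subset of $\Hilb$ that contains $X_J$ and is smooth at $[J]$. Then $Y\cap U_J$ is an affine space and $\mathbf G_Y=JS$.
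\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:revlex} to $Z=Y\cap U_J$.
\end{proof}

Smoothness does not usually pass to a specialization. The next result shows that here it does.

\begin{theorem}\label{th:cone}
Assume that $X_J$ is a smooth point of $\Hilb$, and let $Y$ be the irreducible component through it. Then $Y\cap U_J$ is an affine space. In particular, $Y$ is smooth at $[J]$ and $\mathbf G_Y=JS$.
\end{theorem}

\begin{proof}
The monoid $M$ of all $2\times2$ matrices acts on $U_J$, by substituting linear forms in $x_0,x_1$ for $x_0,x_1$ in \eqref{eq:marked}. Indeed, such a substitution is a base change of a free $A[x_0,x_1]$-module. This action commutes with that of the torus $T'$ rescaling $x_2,\dots,x_n$. For $i=0,1$, let $e_i\in M$ send $x_i$ to zero and fix the other variable, and let $s\in M$ exchange $x_0$ and $x_1$.

The component $Y\cap U_J$ of $U_J$ is invariant under the connected group $\GL_2\times T'$, hence under its closure $M\times T'$. This action lifts to the normalization $\nu\colon\widetilde Y\to Y\cap U_J$. The smooth point $X_J$ has a unique preimage $q$ in $\widetilde Y$. We set
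\[
z:=e_0q,\qquad F_0:=e_0\widetilde Y,\qquad F_1:=e_1\widetilde Y=sF_0.
\]
The point $z$ lies in the finite fibre $\nu^{-1}([J])$, so it is fixed by $\GL_2\times T'$. Rescaling $x_i$ defines a non-negative grading of $\OO(\widetilde Y)$. The scheme $F_i$ is the fixed locus of this action, and $\OO(F_i)$ is the part of degree zero. Hence $F_0$ and $F_1$ are normal affine varieties. Moreover $q\in F_1$, since the generators of the ideal of $X_J$ do not involve $x_1$.

\smallskip
\emph{Step 1: $F_1$ is smooth at $z$, and $d\nu$ is injective on $T_zF_1$.}
The ideal of $X_J$ is extended from an ideal $I'$ of $S':=R'[x_0]$. Let $\mathcal N:=\Hom_{S'}(I',S'/I')$ and $h_j:=\dim_K\mathcal N_{-j}$, so that $h_j=0$ for $j\gg0$. We have
\begin{equation}\label{eq:tangent}
T_q\widetilde Y=\Hom_S(I'S,S/I'S)_0=\bigoplus_{j\geq0}x_1^j\,\mathcal N_{-j}.
\end{equation}
The fixed locus $F_1$ is smooth at $q$, with tangent space $\mathcal N_0$. So $\dim F_0=\dim F_1=h_0$.

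The differential of $\nu e_0$ at $q$ is the reduction modulo $x_0$. Since $x_0$ is a non-zerodivisor on $S'/I'$, it is a non-zerodivisor on $\mathcal N$, and an element of $\mathcal N$ reduces to zero exactly when it lies in $x_0\mathcal N$. Hence the image of this differential is
\begin{equation}\label{eq:image}
\bigoplus_{j\geq0}x_1^j\,(\mathcal N/x_0\mathcal N)_{-j},
\end{equation}
which has dimension $\sum_{j\geq0}(h_j-h_{j+1})=h_0$.

Choose a smooth locally closed subvariety $\Sigma\subseteq\widetilde Y$ of dimension $h_0$ through $q$, such that $d(\nu e_0)$ is injective on $T_q\Sigma$. Then $e_0$ induces a surjection $\widehat\OO_{F_0,z}\to\widehat\OO_{\Sigma,q}$. Both rings have dimension $h_0$, and the first is a domain because a normal variety is analytically irreducible. So the surjection is an isomorphism. Therefore $F_0$ is smooth at $z$, and $d\nu$ identifies $T_zF_0$ with \eqref{eq:image}. Applying $s$, we obtain the assertion, together with
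\begin{equation}\label{eq:TF1}
T_zF_1\simeq\bigoplus_{j\geq0}x_0^j\,(\mathcal N/x_0\mathcal N)_{-j}.
\end{equation}

\smallskip
\emph{Step 2: $F_1$ is an affine space embedded in $U_J$.}
The morphism $\delta_J$ sends the open orbit of $\Af^n$ to the smooth locus of $Y\cap U_J$. As $\Af^n$ is normal and $\nu$ is finite, $\delta_J$ lifts to an equivariant morphism $f\colon\Af^n\to\widetilde Y$. Its image lies in the closure of the $T$-orbit of $q$, hence in $F_1$. For $\lambda\neq0$, the point $f(\lambda,\dots,\lambda)$ is the image of $q$ under $x_0\mapsto\lambda x_0$; thus $f(0)=z$. By Step 1, Proposition \ref{prop:revlex} applies to $Z=F_1$.

On $F_1$ we have $c_{\tau\sigma}=\gamma_{\tau\sigma}\,x_0^{\deg\tau-\deg\sigma}$ with $\gamma_{\tau\sigma}\in\OO(F_1)$. We conclude that $\OO(F_1)=K[y_1,\dots,y_{h_0}]$, where each $y_k$ is one of the $\gamma_{\tau\sigma}$. Let $m_k\geq0$ be the corresponding difference $\deg\tau-\deg\sigma$. If $y_k$ is given degree $m_k$, then every $\gamma_{\tau\sigma}$ is homogeneous of degree $\deg\tau-\deg\sigma$. By \eqref{eq:TF1}, exactly $h_j-h_{j+1}$ of the integers $m_k$ are equal to $j$.

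\smallskip
\emph{Step 3: conclusion.}
Let $A$ be the polynomial ring in the coefficients of generic binary forms $g_k(x_0,x_1)$ of degrees $m_k$, for $1\leq k\leq h_0$. By \eqref{eq:tangent}, the number of its variables is
\[
N=\sum_k(m_k+1)=\sum_{j\geq0}(j+1)(h_j-h_{j+1})=\sum_{j\geq0}h_j=\dim Y.
\]
Set $x_0=1$ and $x_1=0$ in the family over $F_1$. We see that the quotient of $\OO(F_1)\otimes R'$ by the polynomials $\tau-\sum_\sigma\gamma_{\tau\sigma}\sigma$ is free over $\OO(F_1)$ on the terms $\sigma\notin J$. The base change $y_k\mapsto g_k$ turns these polynomials into homogeneous elements of $A\otimes S$, which define an $A$-point of $U_J$.

The resulting morphism $\Af^N\to U_J$ is a closed immersion, because each $g_k$ is one of the forms $c_{\tau\sigma}$. Its image contains $\nu(F_1)$, as we see by taking $g_k=y_kx_0^{m_k}$. So the image is irreducible of dimension $\dim Y$ and passes through the smooth point $X_J$. Hence it is $Y\cap U_J$. The equality $\mathbf G_Y=JS$ now follows from Corollary \ref{cor:stable}.
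\end{proof}

\section{Rational components of a Hilbert scheme}\label{sec:main}

Now let $J\subset R$ be any strongly stable ideal, and $J'$ the ideal obtained by setting $x_1=1$ in its generators. Then $J'S$ is the \emph{$x_0,x_1$-saturation} of $JS$ considered by A.~Reeves \cite{Re}. The ideal $J'$ is strongly stable and generated in $R'$. If $\tau x_1^e\in J$, then $\tau\,(x_1,\dots,x_n)^e\subseteq J$. So $k:=\dim_KJ'/J$ is finite, and the Hilbert polynomial of $S/J'S$ is $p(t)-k$. If $J'=R$, then $X_{J'}$ is empty and we let $U_{J'}$ be a point.

\begin{lemma}\label{lem:split}
The fan $X_J$ is the disjoint union of $X_{J'}$ and of $k$ reduced points.
\end{lemma}

\begin{proof}
Clearly $X_{J'}\subseteq X_J$. By \eqref{eq:eval}, the $k$ points $P_\sigma$ with $\sigma\in J'\setminus J$ lie on $X_J$ and not on $X_{J'}$. Their union with $X_{J'}$ is a closed subscheme of $X_J$ with Hilbert polynomial $p(t)$, so it is $X_J$.
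\end{proof}

\begin{theorem}\label{th:main}
Let $J\subset R$ be strongly stable. Assume that $[J]$ or, more generally, the fan $X_J$ is a smooth point of $\Hilb$, and let $Y$ be the irreducible component through that point. Then $Y$ is rational. More precisely:
\begin{enumerate}[(i)]
\item $X_{J'}$ is a smooth point of $\HilbScheme{p(t)-k}{n}$, so it lies on a unique component $Y'$;
\item $Y'\cap U_{J'}$ is an affine space, and $\mathbf G_{Y'}=J'S$ for the degrevlex term order;
\item $Y$ is birational to $Y'\times\Sym^k\PP^n_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{rem:fan}, we may assume that $X_J$ is a smooth point lying on $Y$. Let $C$ be the open subset of $\HilbScheme{k}{n}$ parameterizing $k$ distinct points. It is smooth and birational to $\Sym^k\PP^n_K$. Let $\Omega\subseteq U_{J'}\times C$ be the open subset of the pairs of disjoint schemes.

Taking the union defines a morphism $\Omega\to\Hilb$. It is \'etale, because an infinitesimal deformation of a disjoint union is the same as a pair of deformations of its two parts. It is injective on geometric points, because the schemes parameterized by $U_{J'}$ have no isolated points. Hence it is an open immersion. By Lemma \ref{lem:split}, its image contains $X_J$. This gives (i) and (iii), and (ii) follows from Theorem \ref{th:cone}.

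Finally, $\Sym^k\PP^n_K$ is rational by a theorem of Mattuck \cite{Ma}. So $Y$ is rational by (ii) and (iii).
\end{proof}

\begin{corollary}\label{cor:borel}
Let $\operatorname{char}(K)=0$, and let $Y$ be an irreducible component of $\Hilb$ containing a Borel-fixed point at which $\Hilb$ is smooth. Then $Y$ is rational, and all such points of $Y$ have the same $x_0,x_1$-saturation.
\end{corollary}

\begin{proof}
The first statement is contained in Theorem \ref{th:main}. For the second, a general member of $Y'$ is obtained by deleting the isolated points of a general member of $Y$. So $Y'$, and with it $J'S=\mathbf G_{Y'}$, depends only on $Y$.
\end{proof}

\begin{example}\label{ex:plane}
A smooth Borel-fixed point need not be double-generic for any term order. The ideal $J=(x_2^2,x_1^3x_2,x_1^4)$ defines a point of $\HilbScheme{7}{2}$, which is smooth by \cite{Fo}. The term $x_1^2x_2$ lies in the socle of $R/J$. Sending either $x_2^2$ or $x_1^4$ to it, and the other generators to zero, we obtain tangent vectors of opposite weights $(2,-1)$ and $(-2,1)$. Hence no one-parameter subgroup of $T$ contracts a neighbourhood of $[J]$ to $[J]$.
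\end{example}

\begin{example}\label{ex:cubic}
Let $\operatorname{char}(K)=0$ and $J=(x_3^2,x_2x_3,x_2^3,x_1x_2^2)$, so that $J'=(x_2,x_3)^2$ and $k=1$. The fan $X_J$ consists of three concurrent non-coplanar lines and a point. By \cite{El} it is a smooth point of $\HilbScheme{3t+2}{3}$, so Theorem \ref{th:main} applies. The general member of its component $Y$ is the union of a twisted cubic and a point. By \cite[Example 6.12]{BCR}, every Borel-fixed point of $Y$ lies on a second component, hence it is singular on the Hilbert scheme.
\end{example}

\section{Applications and counterexamples}\label{sec:appl}

\subsection{Arithmetically Cohen-Macaulay points}
The rationality of the Cohen-Macaulay components in codimension two \cite[Corollary 6.11]{BCR} rests on the smoothness of their Borel-fixed Cohen-Macaulay points. In higher codimension, such points are never smooth on the Hilbert scheme. For related results on finite schemes, see \cite{CLMR,JRS}.

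\begin{proposition}\label{prop:acm}
Let $J$ be a strongly stable ideal defining an arithmetically Cohen-Macaulay scheme of positive dimension, whose codimension in its linear span is at least three. Then $[J]$ is a singular point of $\Hilb$.
\end{proposition}

\begin{proof}
By hypothesis, there is $a\leq n-2$ such that $J$ is generated in $K[x_a,\dots,x_n]$, contains a power of $x_a$ and does not contain $x_{a+2}$. Let $\alpha$ and $\beta$ be minimal such that $x_{a+1}x_a^\alpha$ and $x_{a+2}x_a^\beta$ belong to $J$. By strong stability, $1\leq\beta\leq\alpha$, the term $\tau:=x_{a+1}x_a^\alpha$ belongs to $B_J$, and $\sigma:=x_{a+2}x_a^{\beta-1}\notin J$ satisfies $(x_a,\dots,x_n)\sigma\subseteq J$.

The syzygies of $B_J$ have entries in $(x_a,\dots,x_n)$. So we obtain a tangent vector by sending $\tau$ to $x_0^{\alpha+1-\beta}\sigma$ and the other elements of $B_J$ to zero. Its weight is negative in the positions $a$ and $a+1$, and we conclude by Proposition \ref{prop:weights}.
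\end{proof}

\subsection{A smooth quasi-stable point on an irrational component}
From now on, $K=\CC$. Proposition \ref{prop:weights} holds for all quasi-stable ideals, but Theorem \ref{th:main} does not. The obstruction comes from Noether's problem.

For a finite group $\Gamma$, let $B_0(\Gamma)\subseteq H^2(\Gamma,\mathbb Q/\mathbb Z)$ be the subgroup of the classes that vanish on all abelian subgroups. For every faithful representation $V$ of $\Gamma$, it is the unramified Brauer group of $V/\Gamma$ \cite{Bo}. Hence $V/\Gamma$ is not stably rational if $B_0(\Gamma)\neq0$. Groups with this property exist \cite{Sa,Bo}.

\begin{lemma}\label{lem:graph}
There is a finite bipartite graph $G$ such that every vertex has at least six neighbours, two distinct vertices have at most two common neighbours, and $B_0(\Aut G)\neq0$.
\end{lemma}

\begin{proof}
Let $B_0(\Gamma_0)\neq0$. By \cite{Fr}, $\Gamma_0$ is the automorphism group of a cubic graph. Subdividing each edge once, we get a bipartite graph $G_0$ without $4$-cycles and with $\Aut G_0=\Gamma_0$. Let $G$ be the Cartesian product of $G_0$ and the graph of the four-dimensional cube. It is bipartite and has the two properties on neighbours.

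An edge of $G$ belongs to a copy of the cube if and only if it lies on a $4$-cycle with each edge adjacent to it. So $\Aut G$ permutes the copies of the cube, and we obtain a split surjection $\Aut G\to\Gamma_0$. Inflation then embeds $B_0(\Gamma_0)$ in $B_0(\Aut G)$.
\end{proof}

\begin{theorem}\label{th:noether}
There is a quasi-stable ideal $J$, generated by quadrics and with $S/JS$ Cohen-Macaulay, such that $[J]$ is a smooth point of the Hilbert scheme and the component through $[J]$ is unirational but not stably rational.
\end{theorem}

\begin{proof}
Let $G$ be as in Lemma \ref{lem:graph}, with vertices $1,\dots,c$. Set $\Gamma:=\Aut G$ and write $i\sim j$ for adjacency. Take $n=2c-1$, call $y_1,\dots,y_c$ the $c$ largest variables, and define
\[
J:=(y_i^2\ :\ 1\leq i\leq c)+(y_iy_j\ :\ i\sim j).
\]
This ideal is quasi-stable, and $S/JS$ is Cohen-Macaulay of dimension $c$. For $\ell=(l_i,l_i')_i\in S_1^{2c}$ set
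\[
I_\ell:=(l_il_i'\ :\ 1\leq i\leq c)+(l_il_j\ :\ i\sim j).
\]
When $\ell$ is a basis of $S_1$, this is the polarization of $J$, which is Cohen-Macaulay of codimension $c$. Its resolution specializes to a resolution of $I_\ell$ on the open set $W\subseteq S_1^{2c}$ where $I_\ell$ has codimension $c$. So we have a morphism $\psi\colon W\to\Hilb$, which sends the point $l_i=l'_i=y_i$ to $[J]$.

We claim that, at this point, $d\psi$ maps onto the tangent space, which is $\Hom_S(JS,S/JS)_0$ as in Section \ref{sec:gen}. Let $\varphi$ be a weight vector that sends a generator $y_iy_j$ to a term $m\notin JS$ of degree two; here $j=i$ is allowed. Suppose that neither $y_i$ nor $y_j$ divides $m$. A vertex other than $i$ is equal or adjacent to at most two neighbours of $i$. Hence $y_km\in JS$ for at most four neighbours $k$ of $i$, and there is a neighbour $k\neq j$ with $y_km\notin JS$. This contradicts $y_k\varphi(y_iy_j)=y_j\varphi(y_iy_k)$.

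So we may assume that $m=y_jx$ for a variable $x\neq y_i$. Then $\varphi$ kills the generators that are not divisible by $y_i$, and $\varphi(y_iy_k)=b_ky_kx$ with $b_k\in\CC$, for $k=i$ and for $k\sim i$. Let $k,k'$ be distinct neighbours of $i$ such that $y_kx$ and $y_{k'}x$ are not in $JS$. They are not adjacent, so $y_ky_{k'}x\notin JS$, and therefore $b_k=b_{k'}$. We may thus take $b_k=b$ for all $k\sim i$. Then $\varphi$ is the image of the tangent vector $l_i=y_i+\varepsilon bx$, $l_i'=y_i+\varepsilon(b_i-b)x$. This proves the claim. As $W$ is smooth, it follows that $[J]$ is a smooth point and that $\psi$ dominates the component $Y$ through it.

Now let $\ell$ be a basis of $S_1$. The minimal primes of $I_\ell$ are the ideals $(l_i:i\notin\Delta)+(l_i':i\in\Delta)$, where $\Delta$ is a set of pairwise non-adjacent vertices. Consider the intersections of their linear parts. Those containing $l_i'$ also contain $l_j$ for $j\sim i$. The one given by $\Delta=\emptyset$ and by all $\Delta=\{j\}$ with $j\neq i$ is $\CC l_i$. Hence the lines $\CC l_i$ are the minimal non-zero intersections, and $I_\ell$ determines the set of these lines. It also determines the adjacency relation among them, and the spaces
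\[
(I_\ell:l_i)_1=\CC l_i'+L_i,\qquad L_i:=\langle l_j: j\sim i\rangle.
\]
Conversely, these data determine $I_\ell$. So $Y$ is birational to $E/\Gamma$, where $E$ parameterizes $c$ independent lines $\CC l_i\subset S_1$ together with a line in each $S_1/L_i$. The group $\Gamma$ acts freely on $E$ by permuting the indices.

Let $E'$ parameterize $c$ independent vectors $l_i\in S_1$ together with a vector in each $S_1/L_i$. It is an equivariant vector bundle over an open subset of the representation $S_1^c$ on which $\Gamma$ acts freely. It is also equivariantly birational to the sum of the $2c$ tautological line bundles on $E$. Equivariant vector bundles descend along free quotients, so $E'/\Gamma$ is stably birational both to $S_1^c/\Gamma$ and to $Y$. Since $B_0(\Gamma)\neq0$, $Y$ is not stably rational.
\end{proof}

\subsection{Two $\GL$-stable subsets}
Let $n=3$, and write $x:=x_3$, $y:=x_2$, $z:=x_1$ and $\mathfrak m:=(x,y,z)\subset R$. Let $B\subset\GL$ be the Borel subgroup fixing the strongly stable ideals. If $Z$ is a closed irreducible $B$-invariant subset of a Hilbert scheme, then the image of the proper map $\mu\colon\GL\times_BZ\to\Hilb$ is a $\GL$-stable subset.

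The proof of \cite[Theorem 6.10]{BCR} applies to every $\GL$-stable subset that is smooth at its double-generic initial ideal. At that level of generality, this point cannot be replaced by an arbitrary Borel-fixed point.

\begin{example}\label{ex:elliptic}
Let $\mathfrak a$ be generated by $\mathfrak m^7$ and by the terms of degree six in which the exponent of $x$ exceeds that of $z$. Set $m_i:=x^iy^{6-2i}z^i$ for $0\leq i\leq3$. The ideals $I_f:=\mathfrak a+(f)$, with $0\neq f\in\langle m_0,\dots,m_3\rangle$, form a copy of $\PP^3$ in $\HilbScheme{71}{3}$. The unipotent radical of $B$ fixes each of them. The diagonal torus acts on $m_i/m_1$ by $\chi^{i-1}$, where $\chi$ is the character of $xz/y^2$. Hence the closure $Z$ of the irreducible surface
\[
\{I_f\ :\ f=am_0+m_1+bm_2+cm_3,\ \ b^2=c+a^4c^3\}
\]
is $B$-invariant. It is smooth at the strongly stable ideal $J:=I_{m_1}$. It dominates the elliptic curve $u^2=v+v^3$ through $u=ab$, $v=a^2c$.

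Every $I_f$ is supported at the origin and contains $x^5z$ and $xy^5$. The identity is the only permutation of the variables that fixes the origin and sends both these terms into some $I_{f'}$. By the Bruhat decomposition, $gI_f=I_{f'}$ then implies $g\in B$. So $\mu$ is injective.

Over $[J]$, the differential of $\mu$ is injective along $Z$ and along the orbit $\GL/B$. The characters of these two tangent spaces are $\chi^{\pm1}$ and roots, respectively, so they are distinct and the differential is injective. Being proper, $\mu$ is a closed immersion over a neighbourhood of $[J]$. Thus the $\GL$-stable subset $Y=\GL\cdot Z$ is smooth at the Borel-fixed point $[J]$. It is birational to $\GL/B\times Z$, so it is not unirational.
\end{example}

For the deglex term order, \cite[Conjecture 6.9]{BCR} predicts that the Hilbert function of $S/\mathbf G_Y$ is the minimum of the Hilbert functions of the points of a $\GL$-stable subset $Y$. This is false.

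\begin{example}\label{ex:conj}
Let $\mathfrak b:=(x^2,xy,y^3,y^2z)+\mathfrak m^4$. The ideals $I_f:=\mathfrak b+(f)$, with $0\neq f\in\langle y^2,xz^2\rangle$, form a $B$-invariant line $Z$ in $\HilbScheme{10}{3}$. Each of them is fixed by the unipotent radical of $B$. Let $Y:=\GL\cdot Z$.

A general element of $\GL$ is the product of an element of the opposite Borel subgroup, which preserves initial ideals, and an element of $B$. So $\mathbf G_Y$ is the saturated initial ideal of a general point of $Z$. For the deglex term order $xz^2\succ y^2x_0$, hence $\mathbf G_Y=I_{xz^2}S$. The Hilbert function of $S/\mathbf G_Y$ has value $8$ in degree two, whereas that of the point $I_{y^2}S$ of $Y$ has value $7$.
\end{example}

The subsets in these two examples are not irreducible components of the Hilbert scheme.

\begin{thebibliography}{99}

\bibitem{BCR} C.~Bertone, F.~Cioffi and M.~Roggero, \emph{Double-generic initial ideal and Hilbert scheme}, Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 19--41. Statements are numbered as in arXiv:1503.03768.

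\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem{Bo} F.~A. Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem{CLMR} F.~Cioffi, P.~Lella, M.~G. Marinari and M.~Roggero, \emph{Segments and Hilbert schemes of points}, Discrete Math. \textbf{311} (2011), 2238--2252.

\bibitem{El} G.~Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\mathbf P^e$ \`a c\^one de Cohen-Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 423--431.

\bibitem{FPS} G.~Farkas, R.~Pandharipande and A.~Sammartano, \emph{Irrational components of the Hilbert scheme of points}, Forum Math. Sigma \textbf{14} (2026), e138.

\bibitem{FR} G.~Ferrarese and M.~Roggero, \emph{Homogeneous varieties for Hilbert schemes}, Int. J. Algebra \textbf{3} (2009), 547--557.

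\bibitem{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Fr} R.~Frucht, \emph{Graphs of degree three with a given abstract group}, Canad. J. Math. \textbf{1} (1949), 365--378.

\bibitem{Ha} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{29} (1966), 5--48.

\bibitem{JRS} J.~Jelisiejew, R.~Ramkumar and A.~Sammartano, \emph{The Hilbert scheme of points on a threefold: broken Gorenstein structures and linkage}, arXiv:2409.17009.

\bibitem{KL} Y.~Kambe and P.~Lella, \emph{The Gr\"obner fan of the Hilbert scheme}, arXiv:2002.08284.

\bibitem{LR} P.~Lella and M.~Roggero, \emph{Rational components of Hilbert schemes}, Rend. Sem. Mat. Univ. Padova \textbf{126} (2011), 11--45.

\bibitem{LR2} P.~Lella and M.~Roggero, \emph{On the functoriality of marked families}, J. Commut. Algebra \textbf{8} (2016), 367--410.

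\bibitem{Ma} A.~Mattuck, \emph{The field of multisymmetric functions}, Proc. Amer. Math. Soc. \textbf{19} (1968), 764--765.

\bibitem{PS} R.~Piene and M.~Schlessinger, \emph{On the Hilbert scheme compactification of the space of twisted cubics}, Amer. J. Math. \textbf{107} (1985), 761--774.

\bibitem{RS} R.~Ramkumar and A.~Sammartano, \emph{On the tangent space to the Hilbert scheme of points in $\mathbf P^3$}, Trans. Amer. Math. Soc. \textbf{375} (2022), 6179--6203.

\bibitem{Re} A.~Reeves, \emph{The radius of the Hilbert scheme}, J. Algebraic Geom. \textbf{4} (1995), 639--657.

\bibitem{Sa} D.~J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\end{thebibliography}

\end{document}
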